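\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathfrak R}

\begin{document}

\title[Modular function, divergence type, and Patterson measure]
{Modular function, divergence type, and Patterson measure \\ for discrete groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of divergence type acting with a contracting element on a proper geodesic space, for instance a Gromov hyperbolic space. We determine all isometry groups containing $\Gamma$ under which its Patterson measure is quasi-invariant up to scalars. There is a largest one. It is closed, it contains the commensurator of $\Gamma$, and the scalar is the inverse square root of its modular function. If the finite subgroups of $\Gamma$ have bounded order, then the scalar is $1$; hence the measure is quasi-invariant under the whole commensurator and $\Gamma$ admits no proper conjugation. Without a restriction on torsion, both conclusions fail, even for finitely generated groups acting on hyperbolic spaces.
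\end{abstract}

\maketitle

\section{Introduction}
When the Poincar\'e series of a discrete isometry group diverges at the critical exponent, the Patterson measure is essentially unique, and so it inherits the symmetries of the group. For ${\rm CAT}(-1)$ spaces, this principle goes back to Burger and Mozes \cite{BM}: the commensurator multiplies the Patterson measure by a character. Matsuzaki and Yabuki \cite{MY} showed that the normalizer of a Kleinian group of divergence type leaves the measure invariant. In coarse geometry, uniqueness holds only up to bounded factors, and the problem is to keep these factors uniform over a group of symmetries.

We work in a proper geodesic space $(X,d)$ and call a discrete group $\Gamma\subset\Isom(X)$ {\it non-elementary} if it contains a contracting element and is not virtually cyclic. For a Gromov hyperbolic space, this is the usual notion. It also covers non-elementary rank one groups on ${\rm CAT}(0)$ spaces and mapping class groups on Teichm\"uller spaces. Coulon \cite{C1,C2} and Yang \cite{Y2} developed Patterson--Sullivan theory in this generality. A {\it Patterson density} for $\Gamma$ is a $\Gamma$-invariant conformal density $\mu=\{\mu_z\}_{z\in X}$ on the horoboundary whose dimension is the critical exponent $\omega(\Gamma)$. Measures are compared on the reduced horoboundary, which is the Gromov boundary when $X$ is hyperbolic, and $\asymp_K$ denotes equality up to a factor in $[K^{-1},K]$.

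We say that $\mu$ is {\it projectively quasi-invariant} under a group $G\subset\Isom(X)$ if there are $K\ge1$ and numbers $t(g)>0$ such that
$$
g^*\mu_{gz}\asymp_K t(g)\,\mu_z \qquad (g\in G,\ z\in X).
$$
It is {\it quasi-invariant} under $G$ if one can take $t\equiv1$. The closest earlier results are the following.

\begin{theorem}\label{known}
Let $\Gamma$ be a non-elementary discrete group of divergence type. A Patterson density for $\Gamma$ is quasi-invariant under $G$ in each of the following cases:
\begin{enumerate}
\item $X$ is Gromov hyperbolic and $G$ is the normalizer of $\Gamma$ in $\Isom(X)$ {\rm (Matsuzaki, Yabuki, and Jaerisch \cite[Theorem 1.2]{MYJ})};
\item $G$ is a discrete group that contains and commensurates $\Gamma$ {\rm (Coulon \cite[Theorem 5.25]{C1})}.
\end{enumerate}
\end{theorem}

We find all groups $G\supset\Gamma$, discrete or not, for which this conclusion holds. Fix $o\in X$ and write $|g|=d(o,go)$. For a closed subgroup $L\subset\Isom(X)$, let $dg$ be a left Haar measure and $\Delta_L$ the modular function, so that $\int F(g^{-1})\,dg=\int F(g)\Delta_L(g)^{-1}dg$. Set
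$$
P_L(s)=\int_L\Delta_L(g)^{-1/2}e^{-s|g|}\,dg,\qquad
\omega(L)=\inf\{s\ge0\mid P_L(s)<\infty\}.
$$
For a discrete group, these are the Poincar\'e series and the critical exponent. Our main theorem is proved in Section \ref{s-main}.

\begin{theorem}\label{main}
Let $\Gamma\subset\Isom(X)$ be a non-elementary discrete group of divergence type and let $\mu$ be a Patterson density for $\Gamma$. There are a closed subgroup $H(\Gamma)\subset\Isom(X)$ and a constant $D\ge1$ such that the following are equivalent for every closed subgroup $L\supset\Gamma$:
\begin{enumerate}
\item $L\subset H(\Gamma)$;
\item $\mu$ is projectively quasi-invariant under $L$;
\item $\omega(L)=\omega(\Gamma)$;
\item $g^*\mu_{gz}\asymp_D\Delta_L(g)^{-1/2}\mu_z$ for all $g\in L$ and $z\in X$.
\end{enumerate}
The group $H(\Gamma)$ contains every isometry $g$ such that $\Gamma\cap g\Gamma g^{-1}$ is non-elementary and has divergent Poincar\'e series at $\omega(\Gamma)$. In particular, it contains the commensurator $\Comm(\Gamma)$ of $\Gamma$ in $\Isom(X)$.
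\end{theorem}

Thus $\mu$ is quasi-invariant under $L$ exactly when $L$ is unimodular and $\omega(L)=\omega(\Gamma)$. On the commensurator, the scalar is given by a ratio of indices.

\begin{theorem}\label{index}
In the situation of Theorem \ref{main}, let $g\in\Isom(X)$ and $\Gamma'=\Gamma\cap g\Gamma g^{-1}$. If $\Gamma'$ has finite index in one of $\Gamma$ and $g\Gamma g^{-1}$, then it has finite index in both, and
$$
\Delta_{H(\Gamma)}(g)=\frac{[g\Gamma g^{-1}:\Gamma']}{[\Gamma:\Gamma']}.
$$
\end{theorem}

This ratio is $1$ on the normalizer, and discrete groups are unimodular. Hence both parts of Theorem \ref{known} follow, the first without hyperbolicity.

A {\it proper conjugation} of $\Gamma$ is an isometry $\alpha$ with $\alpha\Gamma\alpha^{-1}\subsetneq\Gamma$. By \cite[Theorem 1.3]{MYJ}, there is none if $X$ is hyperbolic and $\Gamma$ is, in addition, {\it uniformly properly discontinuous}. This means that, for some $\varepsilon>0$, the number of $\gamma\in\Gamma$ with $d(x,\gamma x)\le\varepsilon$ is bounded independently of $x\in X$. An extension to groups with a contracting element is suggested in the introduction of \cite{C1}. We obtain it from a stronger statement, which also covers all torsion-free groups.

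\begin{theorem}\label{unimodular}
In the situation of Theorem \ref{main}, assume that the finite subgroups of $\Gamma$ have bounded order, or that $\Gamma$ is uniformly properly discontinuous. Then $H(\Gamma)$ is unimodular. Consequently, $\mu$ is quasi-invariant under $H(\Gamma)\supset\Comm(\Gamma)$, and $\Gamma$ admits no proper conjugation.
\end{theorem}

One would like to drop the additional assumption, and to identify $H(\Gamma)$ with the stabilizer of the measure class of $\mu$. Neither is possible in general.

\begin{theorem}\label{examples}
{\rm (1)} For every integer $k\ge2$, there are a locally finite Gromov hyperbolic graph $X$, a finitely generated non-elementary discrete group $\Gamma\subset\Isom(X)$ of divergence type, and an isometry $\alpha$ such that $\alpha\Gamma\alpha^{-1}$ is a subgroup of index $k$ in $\Gamma$. No Patterson density for $\Gamma$ is quasi-invariant under $\Comm(\Gamma)$.

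{\rm (2)} There are a non-elementary discrete group $\Gamma$ of divergence type on the $6$-regular tree and an isometry $g\notin H(\Gamma)$ that preserves the class of the Patterson measure.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. Although $\mu$ is only quasi-unique, its Bowen--Margulis current on pairs of boundary points is exactly unique up to a scalar, by the ergodicity theorem of \cite{C2}. We define $H(\Gamma)$ as the projective stabilizer of this current, so that errors do not accumulate under composition. (When the Bowen--Margulis measure is finite, Hao \cite{H} studies a similar stabilizer for good hyperbolic spaces and shows that $\Gamma$ gives a lattice in it.) Roblin's shadow principle \cite{R} and the symmetry $g\mapsto g^{-1}$ then bound $\omega(L)$, as they do for discrete groups in \cite{C1}. The weight $\Delta_L^{-1/2}$, familiar from random walks on transitive graphs \cite{SW}, is the one compatible with this symmetry. Patterson's construction with this weight gives a density for $L$. To compare it with $\mu$, we must show that $\Delta_L$ is trivial on $\Gamma$, and this is a second use of divergence.

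Sections \ref{s-pre} and \ref{s-current} prepare for the main theorem. Theorems \ref{index}, \ref{unimodular}, and \ref{examples} are proved in Sections \ref{s-index}, \ref{s-uni}, and \ref{s-ex}, respectively.

\section{Preliminaries}\label{s-pre}
We recall the facts that we need from the literature and then set up shadows in a form that applies to arbitrary isometries. The group $\Isom(X)$ is locally compact and second countable, and the sets $\{g\mid |g|\le R\}$ are compact. Closed balls are denoted by $B(x,R)$.

\subsection{The horoboundary}
Identify $z\in X$ with the function $(x,y)\mapsto d(x,z)-d(y,z)$. The closure of $X$ under locally uniform convergence is a compact metrizable space $\overline X=X\sqcup\partial X$, and $\partial X$ is compact. Each $\xi\in\partial X$ satisfies $\xi(x,z)=\xi(x,y)+\xi(y,z)$ and $|\xi(x,y)|\le d(x,y)$. Isometries act by $(g\xi)(gx,gy)=\xi(x,y)$.

For $\xi,\eta\in\partial X$, write $\xi\sim\eta$ if $\|\xi-\eta\|_\infty<\infty$. Let $\RR$ be the $\sigma$-algebra of Borel sets saturated for $\sim$. Following \cite{C1}, we call $(\partial X,\RR)$ the {\it reduced horoboundary}. The relation $\sim$ is a $\sigma$-compact subset of $\partial X\times\partial X$, so the saturation of a $\sigma$-compact set belongs to $\RR$. For measures, $\nu\asymp_K\nu'$ always means that $\nu(E)\asymp_K\nu'(E)$ for all $E\in\RR$.

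\subsection{Conformal densities}
A {\it conformal density} of dimension $\omega$ is a family $\nu=\{\nu_z\}_{z\in X}$ of non-zero finite Borel measures on $\partial X$ such that
$$
\frac{d\nu_x}{d\nu_y}(\xi)=e^{-\omega\xi(x,y)}.
$$
The total mass is denoted by $\|\nu_z\|$. For an isometry $g$, the measures $(g^*\nu_{gz})(E)=\nu_{gz}(gE)$ form another conformal density $g^*\nu$. The next lemma is Patterson's construction; for non-discrete groups, compare \cite{BM,G}.

\begin{lemma}\label{patterson}
Let $L\subset\Isom(X)$ be a closed subgroup, $\psi:L\to\R_{>0}$ a continuous homomorphism, and $y\in X$. Suppose that $I(s)=\int_L\psi(g)e^{-sd(o,gy)}dg$ is finite for $s>\omega$ and infinite for $s=\omega$. Then every sequence $s\searrow\omega$ has a subsequence along which the measures
$$
\nu^s_z=\frac1{I(s)}\int_L\psi(g)e^{-sd(z,gy)}\delta_{gy}\,dg\qquad(z\in X)
$$
converge weakly to an $\omega$-dimensional conformal density $\nu$ with $g^*\nu=\psi(g)\nu$ for all $g\in L$.
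\end{lemma}

\begin{proof}
Choose a subsequence along which the probability measures $\nu_o^s$ converge on $\overline X$. As $I(s)\to\infty$, the limit is carried by $\partial X$. The derivative $d\nu_z^s/d\nu_o^s$ is the continuous function $\xi\mapsto e^{-s\xi(z,o)}$ on $\overline X$, which converges uniformly as $s\to\omega$. This gives convergence for all $z$, and conformality. Left invariance of $dg$ gives $g^*\nu_{gz}^s=\psi(g)\nu_z^s$.
\end{proof}

A closed set $A\subset X$ is {\it contracting} if there is $C>0$ such that every geodesic at distance at least $C$ from $A$ has nearest point projection to $A$ of diameter at most $C$. An isometry $f$ is {\it contracting} if $n\mapsto f^no$ is a quasi-isometric embedding of $\Z$ with contracting image. A discrete group $\Gamma$ is of {\it divergence type} if $\omega(\Gamma)<\infty$ and $P_\Gamma(\omega(\Gamma))=\infty$. Such a group has a Patterson density by Lemma \ref{patterson}. We rely on the following part of the Hopf--Tsuji--Sullivan dichotomy.

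\begin{theorem}[{Coulon \cite[Theorem 1.1]{C2}}]\label{ergodic}
Let $\Gamma$ be a non-elementary discrete group of divergence type and $\mu$ any Patterson density for $\Gamma$. Then the diagonal action of $\Gamma$ on $(\partial X\times\partial X,\RR\otimes\RR,\mu_o\otimes\mu_o)$ is ergodic.
\end{theorem}

Until the end of Section \ref{s-uni}, $\Gamma$ and $\mu$ are as in this theorem, $\|\mu_o\|=1$, and $\omega=\omega(\Gamma)$. We have $\omega>0$, since $\Gamma$ is acylindrically hyperbolic \cite{Si} and hence contains a free group of rank two.

\subsection{Projection to a contracting axis}
Fix a contracting element $f_0\in\Gamma$ and let $A=\langle f_0\rangle o$. We use two standard facts, found in \cite[Section 2]{C1}; for the second, see also \cite[Lemma 2.11]{Y1}.
\begin{itemize}
\item[(C1)] There is an integer $c\ge1$ with the following property. If $f_0^io$ and $f_0^jo$ are nearest points of $A$ to $x$ and $y$, and $j-i\ge c$, then every geodesic $[x,y]$ meets $B(f_0^no,c)$ for all $i\le n\le j$.
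\item[(C2)] There is $u\in\Gamma$ such that $uA$ has bounded projection to $A$.
\end{itemize}
Put $f=f_0^c$ and $\ell=\lim_{n\to\infty}|f^n|/n>0$. For $x\in X$, let $\pi(x)=\lfloor i/c\rfloor$, where $i$ is the largest index of a nearest point $f_0^io$ to $x$. Then $\pi(o)=0$, $\pi(fx)=\pi(x)+1$, and for $n\in\Z$,
\begin{equation}\label{pass}
\pi(x)<n<\pi(y)\quad\Longrightarrow\quad\text{every geodesic $[x,y]$ meets $B(f^no,c)$.}
\end{equation}
For $\xi\in\partial X$, define $\pi(\xi)\in\Z\cup\{\pm\infty\}$ as the supremum of $\limsup\pi(x_i)$ over all sequences in $X$ converging to a point equivalent to $\xi$. Then $\pi(f\xi)=\pi(\xi)+1$. The set $\{\xi\mid\pi(\xi)\ge n\}$ is the saturation of a compact set, so $\pi$ is $\RR$-measurable.

\begin{lemma}\label{limit}
If $x_i\in X$ converge to $\xi\in\partial X$, then
$$
\pi(\xi)-1\le\liminf\pi(x_i)\le\limsup\pi(x_i)\le\pi(\xi).
$$
\end{lemma}

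\begin{proof}
Only the first inequality needs proof. If it fails, then after passing to a subsequence there are $n\in\Z$ and $y_j\to\eta\sim\xi$ with $\pi(x_i)<n<\pi(y_j)$. Put $p=f^no$. By \eqref{pass}, $\eta(x_i,p)\ge d(x_i,p)-2c$. Hence the point $z_i\in[p,x_i]$ at distance $T$ from $p$ satisfies $\eta(z_i,p)\ge T-2c$. For an accumulation point $z$ of $\{z_i\}$, we get $\eta(z,p)\ge T-2c$ and $\xi(z,p)=-T$. As $T$ is arbitrary, this contradicts $\eta\sim\xi$.
\end{proof}

\begin{lemma}\label{levels}
Let $\nu$ be an $\omega$-dimensional conformal density with $f^*\nu=t\nu$, where $|\log t|<\omega\ell$. Then $\pi$ is finite $\nu_o$-almost everywhere, and $\nu_o\{\pi=j\}>0$ for every $j\in\Z$.
\end{lemma}

\begin{proof}
If $\pi(\xi)=+\infty$ and $n\ge1$, then $\xi(o,f^no)\ge|f^n|-2c$ by Lemma \ref{limit} and \eqref{pass}. Therefore
$$
\nu_o\{\pi=+\infty\}\le e^{-\omega(|f^n|-2c)}\,t^n\|\nu_o\|\longrightarrow0 .
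$$
The value $-\infty$ is treated with $f^{-n}$. Thus some set $\{\pi=j\}$ has positive measure, and the others are its images under powers of $f$.
\end{proof}

\subsection{Shadows}
Set $r=c+|f|$ and $U^\pm=\{\xi\in\partial X\mid\pm\pi(\xi)\ge3\}\in\RR$.

\begin{definition}
For $y\in X$ and $g\in\Isom(X)$, the {\it shadow} $S_y(g)$ is the open set of all $\xi\in\partial X$ such that every geodesic from $y$ to a point of $X$ sufficiently close to $\xi$ meets $B(go,r)$. We write $S(g)=S_o(g)$.
\end{definition}

The triangle inequality gives
\begin{equation}\label{inshadow}
d(y,go)-2r\le\xi(y,go)\le d(y,go)\qquad(\xi\in S_y(g)).
\end{equation}
Lemma \ref{limit} and \eqref{pass} with $n=\pm1$ give
\begin{equation}\label{half}
\pm\pi(g^{-1}y)\le0\quad\Longrightarrow\quad gU^\pm\subset S_y(g).
\end{equation}
In particular, $S(g)$ always contains $gU^+$ or $gU^-$. Hence every $\omega$-dimensional conformal density $\nu$ satisfies
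\begin{equation}\label{lower}
\nu_o(S(g))\ge e^{-\omega|g|}\min_\pm\,(g^*\nu_{go})(U^\pm).
\end{equation}

The first of the next two lemmas is the usual Vitali argument.

\begin{lemma}\label{vitali}
If $S(g)\cap S(g')\ne\emptyset$ and $|g'|\le|g|$, then
\begin{equation}\label{aligned}
|g|\ge|g'|+d(g'o,go)-4r.
\end{equation}
Every finite set $\Sigma\subset\Isom(X)$ has a subset $\Sigma'$ with pairwise disjoint shadows such that each $g\in\Sigma$ satisfies \eqref{aligned} for some $g'\in\Sigma'$.
\end{lemma}

\begin{proof}
Some geodesic from $o$ meets both $B(go,r)$ and $B(g'o,r)$, which gives \eqref{aligned}. To obtain $\Sigma'$, go through $\Sigma$ in increasing order of $|g|$ and keep an element if its shadow misses those already kept.
\end{proof}

We say that a pair $(\xi,\eta)$ {\it crosses} $g$ if one of its points lies in $gU^+$ and the other in $gU^-$.

\begin{lemma}\label{cover}
Let $\Sigma\subset\Isom(X)$, and let $W\in\RR\otimes\RR$ have positive $\mu_o\otimes\mu_o$-measure. If every pair in $\Gamma W$ crosses an element of $\Sigma$, then $\bigcup_{g\in\Sigma}S(g)$ has full $\mu_o$-measure.
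\end{lemma}

\begin{proof}
Let $E$ be the complement of the union. By \eqref{half}, $E\times E$ is disjoint from $\Gamma W$, which has full measure by Theorem \ref{ergodic}.
\end{proof}

\section{Uniqueness of the Bowen--Margulis current}\label{s-current}
In this section, we construct the group $H(\Gamma)$. We begin with a bound on the size of a typical equivalence class; similar bounds appear in \cite{C1,Y2}. Put $\kappa=4r$, and let $\Omega$ be the set of $\xi\in\partial X$ whose class has diameter at most $\kappa$ for $\|\cdot\|_\infty$. Its complement is the saturation of a $\sigma$-compact set, so $\Omega\in\RR$.

\begin{lemma}\label{thin}
Every Patterson density for $\Gamma$ gives full measure to $\Omega$.
\end{lemma}

\begin{proof}
Call $\xi$ {\it good} if, for one choice of sign, infinitely many $g\in\Gamma$ satisfy $\xi\in gU^\pm$ and $\pm\pi(g^{-1}o)\le-1$. Given a good $\xi$ and $x,y\in X$, take such a $g$ with $|g|>c+\max\{d(o,x),d(o,y)\}$. Then \eqref{pass} with $n=0$ forces $\pm\pi(g^{-1}x)\le0$ and $\pm\pi(g^{-1}y)\le0$. By \eqref{half}, the whole class of $\xi$ lies in $S_x(g)\cap S_y(g)$. By \eqref{inshadow}, $\xi'(x,y)$ is within $2r$ of $d(x,go)-d(y,go)$ for every $\xi'\sim\xi$. Thus good points belong to $\Omega$.

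By Lemma \ref{levels} and Theorem \ref{ergodic}, for almost every $(\xi,\eta)$ and every $n$, there is $\gamma\in\Gamma$ with $\pi(\gamma^{-1}\xi)=-n$ and $\pi(\gamma^{-1}\eta)=n$. If $\pi(\gamma^{-1}o)\le0$, the elements $\gamma f^j$ with $1\le j\le n-3$ satisfy the above condition for $\eta$. Otherwise, the elements $\gamma f^{-j}$ satisfy it for $\xi$. Hence $\xi$ or $\eta$ is good, and $(\partial X\setminus\Omega)^2$ is a null set.
\end{proof}

The Gromov product of $\xi,\eta\in\partial X$ is
$$
\langle\xi,\eta\rangle_z=\frac12\sup_{x\in X}\{\xi(z,x)+\eta(z,x)\}\in[0,\infty].
$$
As in \cite{S,C2}, an $\omega$-dimensional conformal density $\nu$ defines the measure
$$
e^{2\omega\langle\xi,\eta\rangle_z}\,d\nu_z(\xi)\,d\nu_z(\eta),
$$
which is independent of $z$ by conformality. Its restriction to $\RR\otimes\RR$ is the {\it Bowen--Margulis current} $m_\nu$. It has the same null sets in $\RR\otimes\RR$ as $\nu_z\otimes\nu_z$, and $m_{g^*\nu}=g^*m_\nu$ for every isometry $g$. Set $D=e^{\omega\kappa}$.

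\begin{proposition}\label{current}
The current $m_\mu$ is $\sigma$-finite. Moreover, for an $\omega$-dimensional conformal density $\nu$, the following hold.
\begin{enumerate}
\item If $m_\nu=t^2m_\mu$ with $t>0$, then $\nu_z\asymp_Dt\mu_z$ for every $z\in X$.
\item If $\nu$ is invariant under a non-elementary subgroup $\Gamma'\subset\Gamma$ with $P_{\Gamma'}(\omega)=\infty$, then $m_\nu$ is a constant multiple of $m_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\xi^*(z,x)=\sup_{\xi'\sim\xi}\xi'(z,x)$ is $\RR$-measurable in $\xi$, since saturations of open sets belong to $\RR$. It is also $1$-Lipschitz in $x$. Hence
$$
Q_z(\xi,\eta)=\sup_{x\in X}\{\xi^*(z,x)+\eta^*(z,x)\}
$$
is $\RR\otimes\RR$-measurable, and on $\Omega\times\Omega$ we have
\begin{equation}\label{Q}
2\langle\xi,\eta\rangle_z\le Q_z(\xi,\eta)\le2\langle\xi,\eta\rangle_z+2\kappa.
\end{equation}
By Lemma \ref{limit} and \eqref{pass}, $\langle\xi,\eta\rangle_o\le c$ on $U^-\times U^+$. The $\Gamma$-translates of this set cover almost every pair. Thus $Q_z$ is finite almost everywhere, and the sets $\{Q_z\le n\}$ show that $m_\mu$ is $\sigma$-finite.

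(1) Comparing null sets, we see that $\nu_z$ is carried by $\Omega$ and that $Q_z$ is finite $\nu_z\otimes\nu_z$-almost everywhere. For $E\in\RR$, \eqref{Q} gives
$$
D^{-2}\nu_z(E)^2\le\int_{E\times E}e^{-\omega Q_z}\,dm_\nu\le\nu_z(E)^2 .
$$
The same inequalities hold for $\mu$, and the assertion follows.

(2) The sum $\mu+\nu$ is a Patterson density for $\Gamma'$. By the first assertion and Theorem \ref{ergodic}, both applied to $\Gamma'$, the measure $m_{\mu+\nu}$ is $\sigma$-finite, $\Gamma'$-invariant, and ergodic. It dominates the $\Gamma'$-invariant measures $m_\mu$ and $m_\nu$, so their Radon--Nikodym derivatives are constant.
\end{proof}

\begin{definition}
Let $H=H(\Gamma)$ be the group of all $g\in\Isom(X)$ such that $g^*m_\mu=\chi(g)^2m_\mu$ for some $\chi(g)>0$.
\end{definition}

The map $\chi:H\to\R_{>0}$ is a homomorphism that is trivial on $\Gamma$. By Proposition \ref{current}(2), neither $H$ nor $\chi$ depends on the choice of $\mu$.

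\begin{corollary}\label{H}
We have $g^*\mu_{gz}\asymp_D\chi(g)\mu_z$ for all $g\in H$ and $z\in X$. If $g\in\Isom(X)$ and $\Gamma'=\Gamma\cap g\Gamma g^{-1}$ is non-elementary with $P_{\Gamma'}(\omega)=\infty$, then $g\in H$.
\end{corollary}

\begin{proof}
Apply part (1) of the proposition to $g^*\mu$, and part (2) to $(g^{-1})^*\mu$.
\end{proof}

\begin{remark}
The value of $\kappa$ matters only through Lemma \ref{thin}. If $X$ is ${\rm CAT}(0)$, the equivalence classes are points, so we may take $D=1$. If $X$ is $\delta$-hyperbolic, the classes are the fibers of the natural map onto the Gromov boundary, and their diameters are bounded in terms of $\delta$. Then $D$ depends only on $\delta$ and $\omega$. The image of $\mu$ on the Gromov boundary is a Patterson measure family in the sense of \cite{MYJ}, and every other such family is comparable with it by \cite[Theorem 5.2]{MYJ}. Our theorems therefore hold for all these families, after enlarging $D$.
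\end{remark}

\section{Quasi-invariance and the modular function}\label{s-main}
We now identify the character $\chi$. The first step shows that twisting the Poincar\'e series of $\Gamma$ by a non-trivial character strictly increases its exponent.

\begin{proposition}\label{notwist}
Let $\tau:\Gamma\to\R$ be a homomorphism such that $\sum_{\gamma\in\Gamma}e^{\tau(\gamma)-s|\gamma|}$ converges for every $s>\omega$. Then $\tau=0$.
\end{proposition}

\begin{proof}
As $|\gamma^{-1}|=|\gamma|$, the series equals $\sum\cosh(\tau(\gamma))e^{-s|\gamma|}$. Hence it diverges at $\omega$, and the hypothesis also holds for $t\tau$ whenever $|t|\le1$. We may therefore assume that $|\tau(f)|<\omega\ell$. Lemma \ref{patterson} gives a density $\nu$ with $\|\nu_o\|=1$ and $\gamma^*\nu=e^{\tau(\gamma)}\nu$. By \eqref{lower} and Lemma \ref{levels}, there is $b>0$ such that
$$
\nu_o(S(\gamma))\ge b\,e^{\tau(\gamma)-\omega|\gamma|}\qquad(\gamma\in\Gamma).
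$$

Let $\Sigma$ be a finite subset of $\{\tau\ge T\}$, and choose $\Sigma'$ by Lemma \ref{vitali}. By \eqref{inshadow} and \eqref{aligned}, every $\xi\in\bigcup_{\gamma\in\Sigma}S(\gamma)$ satisfies $\xi(o,\gamma'o)\ge|\gamma'|-6r$ for some $\gamma'\in\Sigma'$. Since $\|\mu_{\gamma'o}\|=1$, we obtain
$$
\mu_o\Big(\bigcup_{\gamma\in\Sigma}S(\gamma)\Big)\le e^{6\omega r}\sum_{\gamma'\in\Sigma'}e^{-\omega|\gamma'|}\le b^{-1}e^{6\omega r-T}.
$$
The same argument applies to $-\tau$. Thus we can fix $T$ so large that the union of the shadows $S(\gamma)$ with $|\tau(\gamma)|\ge T$ does not have full $\mu_o$-measure.

Suppose that $g,h\in\Gamma$ and that the set $W$ of pairs crossing both $g$ and $h$ has positive measure. Then
\begin{equation}\label{twoT}
|\tau(g)-\tau(h)|<2T.
\end{equation}
Indeed, otherwise $|\tau(\gamma g)|\ge T$ or $|\tau(\gamma h)|\ge T$ for each $\gamma\in\Gamma$, and Lemma \ref{cover} contradicts the choice of $T$.

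For $n\ge0$, the pairs in $\{\pi=-3\}\times\{\pi=n+3\}$ cross both the identity and $f^n$. Hence \eqref{twoT} gives $\tau(f)=0$. Now let $h\in\Gamma$ be arbitrary, and consider the set of values in $\Z^2$ that $(\pi,\pi\circ h^{-1})$ takes with positive measure. By Lemma \ref{levels}, both coordinates are unbounded on this set. Choose points $p,p',p''$ of it such that $p'$ differs from $p$ by at least $12$ in the first coordinate and $p''$ does so in the second. Two of these three points differ by at least $6$ in both coordinates. Thus, for some $i,j\in\Z$, a set of pairs of positive measure crosses both $f^i$ and $hf^j$. By \eqref{twoT}, $|\tau(h)|<2T$. A bounded homomorphism to $\R$ vanishes.
\end{proof}

\begin{lemma}\label{exponent}
Suppose that $\mu$ is projectively quasi-invariant under a subgroup $G\subset\Isom(X)$, and let $L$ be the closure of $G$. Then $\omega(L)\le\omega$.
\end{lemma}

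\begin{proof}
Put $\phi(g)=\|\mu_{go}\|$, so that $\phi(g)\le e^{\omega d(go,ho)}\phi(h)$ for all isometries $g,h$. Taking total masses in $g^*\mu_{gz}\asymp_Kt(g)\mu_z$ at $z=o$ and $z=g^{-1}o$, we get $\phi(g)\asymp_Kt(g)$ and
\begin{equation}\label{inverse}
\phi(g)\phi(g^{-1})\ge K^{-2}
\end{equation}
for $g\in G$. By continuity, \eqref{inverse} holds on $L$. By \eqref{lower}, there is $b>0$ with $\mu_o(S(g))\ge b\,\phi(g)e^{-\omega|g|}$ for all $g\in G$.

Choose a maximal subset $\Sigma\subset G$ such that $d(go,g'o)\ge1$ for distinct $g,g'\in\Sigma$, and let $\Sigma_n=\{g\in\Sigma\mid n\le|g|<n+1\}$. If $g,g'\in\Sigma_n$ have intersecting shadows, then $d(go,g'o)\le4r+1$ by Lemma \ref{vitali}. All the balls $B(go,4r+1)$ are isometric to one compact ball. Hence the shadows of the elements of $\Sigma_n$ have multiplicity bounded independently of $n$, and
$$
\sup_n\sum_{g\in\Sigma_n}\phi(g)e^{-\omega|g|}<\infty.
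$$
The left translates of the compact set $\{v\in L\mid|v|\le2\}$ by $\Sigma$ cover $L$. Therefore, for $s>\omega$,
$$
\int_L\phi(g^{-1})\Delta_L(g)^{-1}e^{-s|g|}\,dg=\int_L\phi(g)e^{-s|g|}\,dg<\infty.
$$
The Cauchy--Schwarz inequality and \eqref{inverse} now give $P_L(s)<\infty$.
\end{proof}

\begin{lemma}\label{identify}
Every closed subgroup $L\supset\Gamma$ satisfies $\omega(L)\ge\omega$. If equality holds, then $L\subset H$ and $\chi|_L=\Delta_L^{-1/2}$.
\end{lemma}

\begin{proof}
Take a compact neighborhood $V$ of the identity in $L$ whose left translates by $\Gamma$ are disjoint. Integrating over them, we find $b(s)>0$ such that
$$
P_L(s)\ge b(s)\sum_{\gamma\in\Gamma}\Delta_L(\gamma)^{-1/2}e^{-s|\gamma|}\ge b(s)P_\Gamma(s),
$$
where the last step pairs $\gamma$ with $\gamma^{-1}$. Hence $P_L(\omega)=\infty$ and $\omega(L)\ge\omega$.

Assume that $\omega(L)=\omega$. The middle series then converges for $s>\omega$, so $\Delta_L$ is trivial on $\Gamma$ by Proposition \ref{notwist}. Lemma \ref{patterson} gives an $\omega$-dimensional density $\nu$ with $g^*\nu=\Delta_L(g)^{-1/2}\nu$ for $g\in L$. In particular, $\nu$ is $\Gamma$-invariant, so $m_\nu$ is a multiple of $m_\mu$ by Proposition \ref{current}. It follows that $g^*m_\mu=\Delta_L(g)^{-1}m_\mu$ for all $g\in L$.
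\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{H} and Lemma \ref{exponent}, the closure $\overline H$ satisfies $\omega(\overline H)\le\omega$. Lemma \ref{identify} then gives $\overline H\subset H$. Thus $H$ is closed, and
\begin{equation}\label{chi}
\omega(H)=\omega,\qquad\chi=\Delta_H^{-1/2}.
\end{equation}
Corollary \ref{H} shows that (1) implies (2). Lemmas \ref{exponent} and \ref{identify} show that (2) implies (3). Lemma \ref{identify} and Corollary \ref{H} show that (3) implies (1) and (4), and (4) clearly implies (2). The last assertions follow from Corollary \ref{H}, because a subgroup of finite index in $\Gamma$ is non-elementary and has divergent Poincar\'e series at $\omega$.
\end{proof}

\begin{remark}
Lemma \ref{exponent} does not require $G$ to be closed. Hence, for any group $G\supset\Gamma$ of isometries, $\mu$ is projectively quasi-invariant under $G$ if and only if $G\subset H$, and quasi-invariant if and only if $G\subset\ker\Delta_H$.
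\end{remark}

\section{The commensurator and the index formula}\label{s-index}
We compute indices by comparing Poincar\'e series over cosets, as in \cite{MY} and \cite[Section 7]{MYJ}. Write
$$
P^s_\Gamma(x,y)=\sum_{\gamma\in\Gamma}e^{-sd(x,\gamma y)},
$$
which is symmetric in $x$ and $y$. In this section, $F(s)\approx_Kt$ means that every limit point of $F(s)$ as $s\searrow\omega$ lies in $[K^{-1}t,Kt]$. We allow $t=\infty$.

\begin{lemma}\label{ratio}
Let $\Gamma'\subset\Gamma$ be non-elementary with $P_{\Gamma'}(\omega)=\infty$. Then, for $h\in H$ and $y\in X$,
$$
\frac{P^s_{\Gamma'}(ho,y)}{P^s_{\Gamma'}(o,y)}\approx_{D^3}\chi(h).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{patterson}, each limit point equals $\|\nu_{ho}\|/\|\nu_o\|$ for a Patterson density $\nu$ for $\Gamma'$. By Proposition \ref{current}, this is within a factor $D^2$ of $\|\mu_{ho}\|$, and $\|\mu_{ho}\|\asymp_D\chi(h)$.
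\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
The group $\Gamma'$ is non-elementary and $P_{\Gamma'}(\omega)=\infty$, so $g\in H$. Let $\Lambda$ be either $\Gamma$ or $g\Gamma g^{-1}$; in both cases, $\Lambda\subset\ker\chi$. A decomposition $\Lambda=\bigsqcup_jh_j\Gamma'$ gives $P_\Lambda(s)=\sum_jP^s_{\Gamma'}(h_j^{-1}o,o)$. By Lemma \ref{ratio}, together with Fatou's lemma if the index is infinite,
$$
\frac{P_\Lambda(s)}{P_{\Gamma'}(s)}\approx_{D^3}[\Lambda:\Gamma'].
$$
With $x=g^{-1}o$, the same lemma and \eqref{chi} give
$$
\frac{P_{g\Gamma g^{-1}}(s)}{P_\Gamma(s)}=\frac{P^s_\Gamma(x,x)}{P^s_\Gamma(o,x)}\cdot\frac{P^s_\Gamma(x,o)}{P^s_\Gamma(o,o)}\approx_{D^6}\chi(g)^{-2}=\Delta_H(g).
$$
Hence both indices are finite, and $\iota(g)=[g\Gamma g^{-1}:\Gamma']/[\Gamma:\Gamma']$ satisfies $\iota(g)\asymp_{D^{12}}\Delta_H(g)$. This holds for every $g\in\Comm(\Gamma)$. The ratio $\iota(g)$ can be computed with any common subgroup of finite index, so $\iota$ is a homomorphism on $\Comm(\Gamma)$. The homomorphism $\iota/\Delta_H$ is bounded and therefore trivial.
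\end{proof}

\begin{corollary}\label{conj}
If $\alpha\Gamma\alpha^{-1}\subset\Gamma$ for an isometry $\alpha$, then $\alpha\in H$ and
$$
[\Gamma:\alpha\Gamma\alpha^{-1}]=\chi(\alpha)^2=\Delta_H(\alpha)^{-1}<\infty .
$$
\end{corollary}

\section{Unimodularity for groups of bounded torsion}\label{s-uni}
In this section, we prove Theorem \ref{unimodular}. The main point is that divergence is incompatible with a non-trivial $\chi$ when $\Gamma$ is uniformly discrete along the orbit $Ho$. This is analogous to the transience of a network containing a ray with exponentially growing conductances.

Let $\mathcal C$ be the set of conjugates of $\Gamma$ by elements of $H$. Each member of $\mathcal C$ lies in $\ker\chi$. Put
$$
n(R)=\sup_{\Lambda\in\mathcal C}\#\{\gamma\in\Lambda\mid|\gamma|\le R\}.
$$

\begin{proposition}\label{uniform}
If $n(R)<\infty$ for every $R$, then $H$ is unimodular.
\end{proposition}

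\begin{proof}
For $\omega<s\le\omega+1$, let $M(s)=\sup_{\Lambda\in\mathcal C}P_\Lambda(s)$. The left translates of $V=\{v\in H\mid|v|\le1\}$ by any $\Lambda\in\mathcal C$ have multiplicity at most $n(2)$. Hence
$$
e^{-s}P_\Lambda(s)\int_V\chi(v)\,dv\le n(2)P_H(s),
$$
and $M(s)<\infty$ by \eqref{chi}. Assuming that $\chi$ is non-trivial, we show that $M(s)$ is bounded, which contradicts $P_\Gamma(\omega)=\infty$. The constants $C_i$ below depend only on $D$, $r$, $\omega$, and $\mu_o(U^\pm)$.

By \eqref{lower} and Corollary \ref{H},
\begin{equation}\label{Hshadow}
e^{-\omega|g|}\le C_1\chi(g)^{-1}\mu_o(S(g))\qquad(g\in H).
\end{equation}
We claim that, for $\Lambda\in\mathcal C$, $g\in H$, and $\Sigma\subset g\Lambda$,
\begin{equation}\label{first}
\sum_{h\in\Sigma}e^{-s|h|}\le C_2\,\chi(g)^{-1}M(s)\,\mu_o\Big(\bigcup_{h\in\Sigma}S(h)\Big).
\end{equation}
It suffices to treat finite $\Sigma$. With $\Sigma'$ as in Lemma \ref{vitali}, the left-hand side is at most
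$$
e^{4rs}\sum_{h'\in\Sigma'}e^{-\omega|h'|}\sum_{h\in g\Lambda}e^{-sd(h'o,ho)}.
$$
The inner sum is $P_\Lambda(s)$, so \eqref{Hshadow} and the disjointness of the shadows prove the claim. We apply it to the whole coset $\Lambda g=g(g^{-1}\Lambda g)$ and obtain
\begin{equation}\label{second}
\sum_{\gamma\in\Lambda}e^{-sd(go,\gamma o)}\le C_2\,\chi(g)^{-1}M(s).
\end{equation}

Let $\varepsilon>0$ and choose $g_0\in H$ with $\chi(g_0)\ge1/\varepsilon$. The set $g_0U^-\times g_0U^+$ has positive measure. By Lemma \ref{cover}, there is a finite set $F\subset\Gamma g_0$ such that $E=\bigcup_{g\in F}S(g)$ has $\mu_o(E)\ge1-\varepsilon$. Put $R=\max_{g\in F}|g|$, and choose $F'\subset F$ by Lemma \ref{vitali}. By \eqref{Hshadow}, $\sum_{g'\in F'}e^{-\omega|g'|}\le C_1\varepsilon$.

Fix $\Lambda\in\mathcal C$ and divide the series $P_\Lambda(s)$ into three parts. The elements with $|\gamma|\le R$ contribute at most $n(R)$. Those with $S(\gamma)\cap E=\emptyset$ contribute at most $C_2\varepsilon M(s)$, by \eqref{first}. For each remaining $\gamma$, two applications of \eqref{aligned} give $g'\in F'$ with
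$$
|\gamma|\ge|g'|+d(g'o,\gamma o)-8r.
$$
By \eqref{second}, these elements contribute at most $C_3\varepsilon^2M(s)$. Taking the supremum over $\Lambda$, we get
$$
M(s)\le n(R)+(C_2\varepsilon+C_3\varepsilon^2)M(s).
$$
For small $\varepsilon$, this yields $M(s)\le2n(R)$, and $R$ does not depend on $s$.
\end{proof}

To use bounded torsion, we need to control the identity component $H^\circ$. We follow the usual route through the solution of Hilbert's fifth problem (compare \cite[Theorem 3.3.3]{BMo} and \cite{H}). The geometric input is the following.

\begin{lemma}\label{commute}
Let $N_1$ and $N_2$ be closed normal subgroups of $H$ such that $[N_1,N_2]$ lies in a compact subgroup. Then $N_1$ or $N_2$ is compact.
\end{lemma}

\begin{proof}
Suppose that $N_1$ is not compact, and let $Z\ne\emptyset$ be the saturation of the set of accumulation points of $N_1o$ in $\partial X$. Two sequences at bounded distance that converge to boundary points have equivalent limits. Since $N_1$ is normal, it follows that $Z$ is $\Gamma$-invariant. For fixed $g\in N_2$, the distance $d(gho,ho)=|h^{-1}gh|$ is bounded over $h\in N_1$. Hence $g\xi\sim\xi$ for all $\xi\in Z$.

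The function $\pi$ takes a finite value on $Z$. Indeed, let $\xi\in Z$ have $\pi(\xi)=\pm\infty$. By \eqref{pass}, for given $x,y$ and large $n$, the number $\xi(x,y)$ is within $2c$ of $d(x,f^{\pm n}o)-d(y,f^{\pm n}o)$. Thus $\xi$ is equivalent to an accumulation point of $A$, and $\pi(u\xi)$ is finite by (C2) and Lemma \ref{limit}. Applying powers of $f$, we see that $\pi$ takes every integer value on $Z$.

By Lemma \ref{limit} and \eqref{pass} with $n=j\pm2$, there is a constant $C$ such that
$$
\xi(y,o)\ge d(y,o)-C\quad\text{if }\ \pi(\xi)=j\in\{0,10,20\}\ \text{ and }\ |\pi(y)-j|\ge3 .
$$
Given $g\in N_2$, choose $j\in\{0,10,20\}$ at distance at least $3$ from both $\pi(go)$ and $\pi(g^{-1}o)$. Take $\xi\in Z$ with $\pi(\xi)=j$. As $\pi(g\xi)=j$, we have
$$
|g|-C\le(g\xi)(go,o)=-\xi(g^{-1}o,o)\le C-|g|.
$$
Hence $|g|\le C$, and $N_2$ is compact.
\end{proof}

\begin{lemma}\label{lie}
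If $H^\circ$ is not compact, then $H$ is unimodular.
\end{lemma}

\begin{proof}
The connected locally compact group $H^\circ$ has a largest compact normal subgroup $K$, and $G=H^\circ/K$ is a Lie group (see \cite{MZ}). The group $K$ is normal in $H$. If $N\subset H^\circ$ is the preimage of a closed abelian characteristic subgroup of $G$, then Lemma \ref{commute} with $N_1=N_2=N$ shows that $N=K$. Thus the solvable radical of $G$ is trivial, and $G$ is semisimple.

The kernel $K'$ of the conjugation action $H\to\Aut(G)$ satisfies $[H^\circ,K']\subset K$, so it is compact by Lemma \ref{commute}. Inner automorphisms have finite index in $\Aut(G)$, so $H^\circ K'$ has finite index in $H$. The continuous character $\Delta_H$ is trivial on the compact groups $K$ and $K'$, and on $H^\circ$ because $G$ is perfect. Hence it is trivial on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unimodular}]
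By Lemma \ref{lie}, we may assume that $H^\circ$ is compact. We find a neighborhood $V$ of the identity in $H$ such that $\#(\Lambda\cap V^{-1}V)$ is bounded over $\Lambda\in\mathcal C$. If $\Gamma$ is uniformly properly discontinuous, take $V=\{v\in H\mid|v|<\varepsilon/2\}$. If the finite subgroups of $\Gamma$ have bounded order, take a compact open subgroup of $H$, which exists by van Dantzig's theorem applied to $H/H^\circ$.

The compact set $\{g\in H\mid|g|\le R\}$ is covered by finitely many left translates of $V$, and each contains at most $\#(\Lambda\cap V^{-1}V)$ elements of $\Lambda$. Thus $n(R)<\infty$, and $H$ is unimodular by Proposition \ref{uniform}. The consequences follow from Theorem \ref{main} and Corollary \ref{conj}.
\end{proof}

\section{Divergence-type groups with proper conjugation}\label{s-ex}
Both examples in Theorem \ref{examples} act on graphs whose vertices are arranged in levels. We first give a criterion for divergence. It is a weighted analogue of the divergence of $\Z$-covers of compact hyperbolic manifolds \cite{Re}.

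\begin{lemma}\label{criterion}
Let $X$ be a connected Gromov hyperbolic graph with an integer-valued level function $\beta$ on its vertices, and let $\beta(o)=0$. Assume that each edge joins consecutive levels, and that each vertex has $p$ edges going up and $kp$ edges going down, where $p,k$ are positive integers. Let $\Gamma$ be a non-elementary discrete group of level-preserving automorphisms acting simply transitively on level $0$. Assume also that some automorphism $\alpha$ raises all levels by $1$. Then $\Gamma$ is of divergence type, and
$$
\omega(\Gamma)=\lim_{n\to\infty}\frac1n\log Z_n,\qquad\text{where}\quad Z_n=\sum_{d(o,v)=n}k^{\beta(v)/2}.
$$
\end{lemma}

\begin{proof}
The group $\langle\Gamma,\alpha\rangle$ is transitive on vertices. Hence the number $N_n(j)$ of vertices $w$ with $d(v,w)=n$ and $\beta(w)-\beta(v)=j$ does not depend on $v$, and $Z_{m+n}\le Z_mZ_n$. The limit $\omega$ in the statement therefore exists, and $Z_n\ge e^{\omega n}$. As $N_n(0)\le Z_n$, we have $\omega(\Gamma)\le\omega$.

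For $j\ge0$, let $c_j=\sum1/\#\Gamma_v$, where $v$ runs over representatives of the $\Gamma$-orbits in level $j$ and $\Gamma_v$ is the stabilizer. Counting the $\Gamma$-orbits of ascending paths from level $0$ to level $j$ from either end gives $p^j=c_j(kp)^j$. The same count for pairs of vertices at distance $n$ gives $N_n(j)=c_jN_n(-j)$. Thus $N_n(-j)=k^jN_n(j)$ for all $j\in\Z$.

There are a finite set $F\subset\Gamma$ and $C>0$ such that, for any $x,y\in X$, there is $\gamma\in F$ for which every geodesic $[x,\gamma y]$ meets $B(o,C)$. This follows from compactness of the Gromov compactification, since $\Gamma$ fixes no boundary point. For each vertex $v$, fix $g_v\in\langle\Gamma,\alpha\rangle$ with $g_vo=v$. Given vertices $v,v'$ at distance $n$ from $o$ with $\beta(v')=-\beta(v)$, choose $\gamma\in F$ for the points $g_v^{-1}o$ and $v'$, and put $w=g_v\gamma v'$. Then $\beta(w)=0$, every geodesic $[o,w]$ meets $B(v,C)$, and $|d(o,w)-2n|\le C'$ for a constant $C'$. Given $n$ and $w$, there are boundedly many possibilities for $v$, and hence for $v'$. So, for some $b>0$,
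$$
\sum_{|m-2n|\le C'}N_m(0)\ge b\sum_{|j|\le n}N_n(j)N_n(-j)
=b\sum_{|j|\le n}\big(k^{j/2}N_n(j)\big)^2\ge\frac{b\,Z_n^2}{2n+1}.
$$
As $Z_n^2\ge e^{2\omega n}$, the series $P_\Gamma(\omega)=\sum_mN_m(0)e^{-\omega m}$ diverges.
\end{proof}

We use the standard action of the lamplighter group on two trees. Let $\Z_k=\Z/k\Z$. The vertices of level $n$ in $T_1$ are the cosets of $t^{n-1}\Z_k[[t^{-1}]]$ in $\Z_k((t^{-1}))$. The vertices of level $n$ in $T_2$ are the cosets of $t^{-n}\Z_k[[t]]$ in $\Z_k((t))$. Edges are given by inclusion between consecutive levels, so each vertex has one edge going up and $k$ going down. The level $\beta$ on $T_1\times T_2$ is the sum of the two levels. The group
$$
G=\{z\mapsto t^nz+a\mid n\in\Z,\ a\in\Z_k[t,t^{-1}]\}
$$
acts on both trees and preserves $\beta$. A vertex of level $n$ in $T_1$ records the coefficients of degree at least $n$, and a vertex of level $-n$ in $T_2$ records those of degree less than $n$. Hence $G$ is simply transitive on level $0$ of $T_1\times T_2$.

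Let $\sigma$ be multiplication by $1+t$. It raises the levels of $T_1$ by one and preserves those of $T_2$. The conjugate $\sigma G\sigma^{-1}$ consists of the elements of $G$ with $a$ divisible by $1+t$, so it has index $k$ in $G$.

We now make $T_1\times T_2$ negatively curved while keeping its level sets connected. The method is modeled on the Morse theory of Bestvina and Brady \cite{BB} and on Brady's branched covers \cite{Br}. Form a square complex $Y$ with the same vertices as $T_1\times T_2$. Replace each edge in the direction of $T_1$ by $11$ edges labeled $a_i$, and each edge in the direction of $T_2$ by $11$ edges labeled $b_i$, where $i\in\Z/11\Z$. Replace each square by $22$ squares, whose two ascending boundary paths are labeled
$$
a_i\,b_{i+2\epsilon+5}\quad\text{and}\quad b_{i+\epsilon}\,a_{2i}\qquad(i\in\Z/11\Z,\ \epsilon\in\{0,1\}).
$$
Both $G$ and $\sigma$ act on $Y$ preserving the labels.

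\begin{lemma}\label{complex}
The universal cover $\widetilde Y$ is ${\rm CAT}(0)$ and Gromov hyperbolic. If $\beta$ is lifted to $\widetilde Y$ and extended affinely over the squares, then $\beta^{-1}(0)$ is connected.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the graph with vertices $a_i^\pm,b_i^\pm$ and edges
$$
\{a_i^+,b_{i+\epsilon}^+\},\quad\{a_i^-,b_{i+2\epsilon+5}^+\},\quad
\{a_{2i}^-,b_{i+2\epsilon+5}^-\},\quad\{a_{2i}^+,b_{i+\epsilon}^-\}.
$$
Here $+$ and $-$ stand for edges going up and down from a vertex. The link of each vertex of $Y$ is obtained from $\mathcal L$ by replacing every vertex of sign $-$ by $k$ copies, with the same adjacencies. This is a simple bipartite graph, so $\widetilde Y$ is ${\rm CAT}(0)$.

Each of the four families of edges forms a cycle of length $22$. In particular, the ascending and descending links are non-empty and connected. Under this condition, the inclusion of a level set induces an isomorphism on $H_0$ by \cite[Corollary 2.6]{BB}. Hence $\beta^{-1}(0)$ is connected.

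We check that $\mathcal L$ has no $4$-cycle. Consider two vertices with the same letter and sign. If they have a common neighbor of sign $+$, their indices differ by $\pm1$, and if they have one of sign $-$, their indices differ by $\pm2$. The exception is the type $a^-$, where the differences are $\pm2$ and $\pm4$. In all cases, they have at most one common neighbor. So a $4$-cycle must visit the types $a^+,b^+,a^-,b^-$ in turn. Along such a path, the index of the $a^+$ vertex changes by
$$
5+\epsilon_1-2\epsilon_2+4\epsilon_3-2\epsilon_4\in\{1,\dots,10\},
$$
which is not $0$ modulo $11$.

Consequently, every $4$-cycle in a link of $\widetilde Y$ has two opposite vertices that are copies of the same vertex of sign $-$. A flat plane in $\widetilde Y$ would be a union of squares. At the lowest corner of one of them, it would give a $4$-cycle with two adjacent vertices of sign $+$, which is impossible. The lifts of $\langle G,\sigma\rangle$ act cocompactly on $\widetilde Y$, and a proper cocompact ${\rm CAT}(0)$ space without flat planes is hyperbolic \cite[Theorem III.H.1.5]{BH}.
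\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) Let $X$ be the $1$-skeleton of $\widetilde Y$, let $\Gamma$ be the group of all lifts of elements of $G$, and let $\alpha$ be a lift of $\sigma$. Then $\alpha\Gamma\alpha^{-1}$ has index $k$ in $\Gamma$. The group $\Gamma$ acts simply transitively on the vertices of level $0$, so it is discrete. It is finitely generated because $\beta^{-1}(0)$ is a connected locally finite graph on these vertices.

A family of $11$ parallel edges is locally convex in $Y$. It lifts to a convex $11$-regular tree on which a subgroup of $\pi_1(Y)\subset\Gamma$ acts cocompactly. Thus $\Gamma$ is non-elementary. By Lemma \ref{criterion} with $p=22$, it is of divergence type. Finally, Corollaries \ref{H} and \ref{conj} give $\|\mu_{\alpha^no}\|\asymp_Dk^{n/2}\|\mu_o\|$ for any Patterson density $\mu$. Hence $\mu$ is not quasi-invariant under $\langle\alpha\rangle\subset\Comm(\Gamma)$.

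(2) Take $k=2$, double every edge of $T_1$, and let $X$ be the universal cover of the resulting graph. Each vertex of this tree has two edges going up and four going down. Let $\Gamma$ consist of all lifts of the translations by $\Z_2[t]$. It is simply transitive on level $0$ and contains the deck group, which is free of infinite rank. With a lift of $\sigma$ as $\alpha$, Lemma \ref{criterion} shows that $\Gamma$ is of divergence type.

Put $\rho=2\sqrt2+\sqrt3$. For distinct vertices $v,w$, let $O(v,w)$ be the set of ends of rays from $v$ through $w$, and define
\begin{equation}\label{explicit}
\mu_v(O(v,w))=\rho^{-d(v,w)}\,2^{\beta(w)/2}\times
\begin{cases}\sqrt3&\text{if $[v,w]$ ends going up,}\\ \sqrt2&\text{if $[v,w]$ ends going down.}\end{cases}
\end{equation}
These values are additive because $\sqrt3\,\rho=2\sqrt6+3$ and $\sqrt2\,\rho=\sqrt6+4$. They define a $\Gamma$-invariant conformal density of dimension $\log\rho$, which has no atoms as $\rho>\sqrt2$. Summing \eqref{explicit} over a sphere shows that $Z_n$ is comparable with $\rho^n$. Hence $\omega(\Gamma)=\log\rho$, and $\mu$ is a Patterson density.

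Choose a line $\{v_n\}_{n\in\Z}$ with $v_0=o$ and $\beta(v_n)=n$. Set $\beta'(w)=\beta(w)-2n$ when $v_n$ is the vertex of the line nearest to $w$. This reverses the edges of the line and no others, so each vertex still has two edges going up and four going down for $\beta'$. Proceeding sphere by sphere, we obtain an automorphism $g$ of $X$ with $go=o$ and $\beta\circ g=\beta'$. The density $g^*\mu$ is given by \eqref{explicit} with $\beta'$ in place of $\beta$. Therefore
$$
\frac{d(g^*\mu_{go})}{d\mu_o}=2^{-n}
$$
on the set of ends that leave the line at $v_n$. These sets have positive measure and cover all but two ends. Thus $g$ preserves the measure class, while the derivative is essentially unbounded. By Corollary \ref{H}, $g\notin H(\Gamma)$.
\end{proof}

\begin{remark}
By Theorem \ref{unimodular}, both groups above have finite subgroups of unbounded order. We do not know whether, under the assumptions of that theorem, every isometry preserving the class of $\mu$ belongs to $H(\Gamma)$.
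\end{remark}

\end{document}
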